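\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thrm}{Theorem}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\imp}{\supset}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\md}[1]{\lfloor #1\rfloor}
\newcommand{\lr}[1]{({#1}{\vdash})}
\newcommand{\rr}[1]{({\vdash}{#1})}

\begin{document}

\begin{center}
{\bf Exact Restarts in Modular Goal-directed Proof Search}\\[1ex]
Claude. Autonomous unpublished manuscript\\[2ex]
{\bf Summary}
\end{center}
\begin{quote}\small
Stone proved that goal-directed case analysis can respect the modules of a modal logic program. His theorem covers a fragment without negation or possibility, over K, K4, T and S4, and it leaves a choice of goals at each restart. This paper treats the full first-order multi-modal language over arbitrary Horn frame conditions. In the calculus given here, each new case determines its restart goal, assumptions are deleted when search leaves their module, and every case is used in the block that it opens. The calculus is complete exactly when its module boundaries satisfy a condition that I call sealing. In Stone's setting I also determine the cost. If assumptions are kept instead of deleted, a classical proof with $n$ inferences yields a goal-directed one with $2^{O(n^2)}$, and this is optimal up to the constant in the exponent.
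\tableofcontents
\end{quote}

\section{Introduction}

This paper asks how tightly the modal structure of a specification can confine case analysis in goal-directed proof search. The question comes from \cite{stone}, where the analysis of a disjunction is kept within the scope in which the disjunction arises. I show that the goal with which each case resumes can be fixed in advance. I also determine, for all Horn frame conditions, which scopes can be treated in this way.

\subsection{Problem statement}

\subsubsection{Blocks, restarts and cancellation}

A goal-directed prover reduces its goal to an atom, selects a program statement, and decomposes the statement until it exposes a matching atom \cite{mnps}. If it meets a disjunction on the way, it follows one disjunct. The other becomes a new \emph{case}: it is added to the program, and search \emph{restarts} from an earlier goal. The inferences that treat one case form a \emph{block}. A block is \emph{canceled} if it uses the case that opened it \cite{loveland}.

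In a modal proof every formula carries a prefix that names a world. A goal $\Box G$ creates a new world, and $G$ is that world's \emph{carrier}. Stone compares a classical prefixed calculus, SCL, with a goal-directed calculus, SCLP. His main theorem (Theorem~3 of the arXiv version) says that an unprefixed sequent is provable in SCL exactly when it has an SCLP proof whose blocks are all canceled. A case at prefix $\mu$ can be used only by a restart goal whose prefix extends $\mu$, so no other restart goal need be tried.

\subsubsection{Three questions}

The first question concerns the choice that remains. Take the program $\Box p\vee\Box q$ and the goal $\Box(p\vee q)$. The prover creates a world $w$, obtains $p$ there from $\Box p$, and opens the case $\Box q$ at the root. SCLP may now restart with the root goal or with the carrier of $w$. With deeper nesting there are many candidates, and all their assumptions must be carried along. Can the prover always take the carrier of the case's own world, forget the other candidates, and still insist on cancellation? I call this an \emph{exact restart}.

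The second question concerns the language. Stone excludes negation and possibility, and allows implications and universal quantifiers in goals only directly under a box. He points to theorems such as $\Box(p\imp q)\vee\Diamond p$, where a local assumption seems to be needed outside its scope. Are these restrictions necessary?

The third question concerns the logic. Stone's modalities are of types K, K4, T and S4, related by inclusions, over increasing domains. He observes that the S5 theorem $\Box(\Box p\imp q)\vee\Box p$ requires a global restart. Where is the dividing line, particularly when modalities of different kinds are mixed?

\subsection{The results and their context}

I define a calculus SCLM for the full language. It is parameterized by Horn frame conditions and by a choice of the worlds that begin new modules. A new case always restarts the carrier of its own module. Theorem~\ref{main} shows that SCLM is complete if and only if every module boundary is \emph{sealed}. Roughly, this means that the worlds beyond the boundary contribute no accessibility edge into the remaining worlds. When SCLM is complete, canceled blocks suffice.

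In Stone's logics every world is sealed. So exact restarts are complete for the full language, over increasing or constant domains, and they are complete in SCLP itself (Corollary~\ref{sclp}). For combinations of T, 4, B, 5 and inclusion, the sealed worlds can be read off from the axioms. Theorem~\ref{size} adds bounds on proof size, which \cite{stone} does not provide.

The focused sequents, the Herbrand prefixes and the carriers used here are adapted from \cite{stone}. Blocks and cancellation come from Near-Horn Prolog \cite{loveland}, whose sequent formulation is studied in \cite{nl}. My rule for hypothetical goals confines to a module the restart rule of classical goal-directed proof \cite{go,nadathur}. Gabbay and Olivetti also give goal-directed procedures for propositional strict implication, and find that restart can be dropped in K, K4 and S4 but not in logics such as S5 \cite{go}.

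Cut-free completeness for large families of Horn-definable logics is known from nested sequents \cite{tig,lo}. The closest recent work in logic programming is \cite{tokuo}, which handles arbitrary formulas over constant domains with axioms D, T, I, B, 4 and 5. Its normal form is focusing rather than uniform proof. For particular logics it is also known that search can keep just one branch of worlds \cite{lp,lt}. The contribution here is the conjunction of a determined restart goal with cancellation, together with the exact range in which it holds.

The proof does not permute inferences. It passes to a propositional program arranged in layers, using a standard countermodel construction \cite{fitting}. Within one layer it uses an induction in the style of \cite{ab}; for a single layer without hypothetical goals, the result is Loveland's. Inner layers are summarized by their consequences, much as in partition-based reasoning \cite{am}.

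\subsection{Outline}

Section~\ref{logic} sets out the logics and defines sealing. Section~\ref{search} presents SCLM, states the results and describes the stages of the proof. Section~\ref{assess} discusses their limits. The longer proofs are in the appendices.

\section{First-order multi-modal deduction}\label{logic}

\subsection{Syntax}

Fix countable sets of modalities and predicate symbols, and a non-empty countable set of constants. Formulas are built from atoms and $\bot$ with $\wedge,\vee,\imp,\forall,\exists$ and the boxes $\Box_i$. We count $\bot$ as atomic and put $\neg P=P\imp\bot$ and $\Diamond_iP=\neg\Box_i\neg P$.

A \emph{problem} $(\Pi,\Gamma_0,G_0)$ consists of a set $\Pi$ of \emph{global} sentences, a finite set $\Gamma_0$ of sentences, and a goal sentence $G_0$. \emph{Stone's fragment} has the following goals and statements, where $A$ is an atom other than $\bot$:
\begin{align*}
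G&::=A\mid G\wedge G\mid G\vee G\mid\exists xG\mid\Box_iG\mid\Box_i\forall xG\mid\Box_i(D\imp G),\\
D&::=A\mid D\wedge D\mid D\vee D\mid G\imp D\mid\forall xD\mid\exists xD\mid\Box_iD.
\end{align*}

\subsection{Semantics}

\begin{definition}[Regime]
A \emph{regime} consists of a domain condition, \emph{increasing} or \emph{constant}, and a set $H$ of universally closed Horn clauses
\[
R_{i_1}(y_1,z_1)\wedge\dots\wedge R_{i_k}(y_k,z_k)\to R_i(y,z)\qquad(k\ge0),
\]
whose arguments are variables, not necessarily distinct.
\end{definition}

A model is a Kripke model whose relations satisfy $H$. Its domains grow along every $R_i$, or are all equal, as the regime specifies. Constants are rigid and denote members of every domain. Predicates are interpreted at each world over the union of the domains, and quantifiers range over the current domain. A problem is \emph{valid} if, in every model where $\Pi$ holds everywhere, $G_0$ holds at each world where $\Gamma_0$ holds.

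Seriality is expressed by putting $\Diamond_i\neg\bot$ in $\Pi$. Varying and decreasing domains reduce to constant ones in the usual way, with an existence predicate governed by global sentences. By \emph{Stone's setting} I mean his fragment with $\Pi=\emptyset$, increasing domains, and only reflexivity, transitivity and inclusion clauses.

A \emph{tree} is rooted, with edges directed away from the root and labeled by modalities. A \emph{subtree} always contains the root. The \emph{type} of a node is the word spelled by the path to it, and $T_v$ is the set consisting of $v$ and its descendants.

Let $\Cl(T)$ be the least family of relations on $T$ that contains the tree edges and satisfies $H$. It grows with $T$, and each of its edges belongs to the closure of a finite subtree. A map from $T$ into a model that preserves the tree edges preserves all of $\Cl(T)$, since the pulled-back relations satisfy $H$.

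\begin{definition}[Sealed]
A non-empty word $s$ is \emph{sealed} if, for every finite tree $T$ and node $v$ of type $s$, every edge of $\Cl(T)$ whose target lies outside $T_v$ belongs to $\Cl(T\setminus T_v)$.
\end{definition}

Regard the body of a clause as a directed graph on all the variables of the clause. Call the clause \emph{connected} if this graph is connected when directions are ignored. Call it \emph{forward} if every variable has a directed path, possibly empty, to the second argument of the head.

\begin{prop}\label{criterion}
Let $J$ be a set of modalities. Suppose that every clause whose head has a modality in $J$ is connected and mentions only modalities in $J$, and that every other clause is forward. Then every word whose last letter is outside $J$ is sealed.
\end{prop}
\begin{proof}
Let $v$ have such a type. We show by induction on the generation of $\Cl(T)$ that no $J$-edge has exactly one end in $T_v$, and that every edge with target outside $T_v$ belongs to $\Cl(T\setminus T_v)$. Both claims hold for tree edges.

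In an instance of a clause with head in $J$, connectedness puts all the variables on the same side. If they are outside $T_v$, the body lies in $\Cl(T\setminus T_v)$, and hence so does the head. For an instance of a forward clause with target outside $T_v$, follow the body paths backward from the target. The induction hypothesis puts all variables outside $T_v$ and the whole body in $\Cl(T\setminus T_v)$.
\end{proof}

With $J=\emptyset$, all words are sealed when all clauses are forward. This covers Stone's regimes and all axioms $\Box_ip\imp\Box_{j_1}\cdots\Box_{j_k}p$.

Now suppose that $H$ consists of reflexivity, transitivity, symmetry, Euclideanness and inclusion clauses. Let $J$ contain the modalities whose relation is included, by a possibly empty chain of inclusion clauses, in one declared symmetric or Euclidean. Then \emph{a word is sealed exactly when its last letter is outside $J$}. One direction is the proposition. For the other, a node entered by a $J$-edge acquires an edge to its parent or to a sibling entered by the same modality.

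\subsection{Proof theory}

Proofs use Herbrand names for individuals and for worlds.

\begin{definition}[Expressions]
Terms, prefixes and expressions are defined together.
\begin{enumerate}
\item A \emph{term} is a constant, or a \emph{witness} $h_E$ for an expression $E$ whose formula begins with a quantifier.
\item A \emph{prefix} is $\epsilon$, or $w_E$ for an expression $E$ whose formula begins with a box.
\item An \emph{expression} $P^\mu_X$ consists of a closed formula $P$ over the terms, a prefix $\mu$, and a finite list $X$ of terms and prefixes, called its \emph{track}.
\end{enumerate}
\end{definition}

The prefixes form a tree with root $\epsilon$: if $E=(\Box_iP)^\mu_X$, then $w_E$ is an $i$-child of $\mu$. Write $\mu\le\nu$ if $\mu$ is $\nu$ or an ancestor of $\nu$.

The \emph{components} of an expression $E$ with prefix $\mu$ and track $X$ are as follows. For a binary connective, they are the two immediate subformulas $E_1,E_2$, with the same prefix and track. For $\forall xP$ or $\exists xP$, they are $E(t)=P[t/x]^\mu_{X,t}$. For $\Box_iP$, they are $E(\nu)=P^\nu_{X,\nu}$. Tracks serve only to match Stone's naming of witnesses. Sentences of the problem have empty tracks, and I usually suppress tracks.

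For a subtree $W$ of prefixes, write $W\rhd\mu R_i\nu$ if this edge is in $\Cl(W)$. Write $W\rhd t:\mu$ if domains are constant, or $t$ is a constant, or $t=h_E$ and a possibly empty chain of edges of $\Cl(W)$ leads from the prefix of $E$ to $\mu$.

In Stone's setting, SCL is the classical cut-free multiple-conclusion calculus on expressions. Its axioms have the same atom, with the same prefix, on both sides. Its rules pass from an expression to its components. They use $h_E$ at $\lr\exists$ and $\rr\forall$, and $w_E$ at $\rr\Box$. At $\lr\forall$, $\rr\exists$ and $\lr\Box$, they require the appropriate $\rhd$ judgment, taking $W$ to be the path to the prefix of the component. I read Stone's typing judgments as $\rhd$ throughout. His Herbrand functions also carry numerical indices, and erasing these preserves SCL proofs.

\section{Modular goal-directed proof search}\label{search}

\subsection{Overview}

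Fix a regime, a problem, and a set $K$ of non-empty words.

\begin{definition}[Modules]
A \emph{boundary} is $\epsilon$ or a prefix whose type is in $K$. The \emph{module} $\md\mu$ of $\mu$ is the greatest boundary $m\le\mu$. A prefix $\nu$ is \emph{visible} from $\mu$ if $\md\nu\le\mu$. The \emph{carrier} of $\epsilon$ is $G_0^\epsilon$, and that of $w_E$ is $E(w_E)$. The \emph{restart goal} $\gamma(\mu)$ is the carrier of $\md\mu$.
\end{definition}

Visibility is transitive and depends only on modules. If $K$ contains all non-empty words, each world is its own module and sees just its ancestors and itself.

A \emph{context} $C$ consists of a finite subtree $W_C$ of prefixes and a finite set of expressions with prefixes in $W_C$. We write $C+E$ and $C+\nu$ for additions. The context $C|\nu$ is obtained by deleting the prefixes not visible from $\nu$, together with the expressions at those prefixes.

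Sequents have the form $C\vdash G$ or $C;D\vdash A$. In the second form, $D$ is the selected statement and the goal $A$ is atomic. A proof of the problem is a proof of $C_0\vdash G_0^\epsilon$, where $C_0$ consists of $\epsilon$ and the expressions $P^\epsilon$ for $P\in\Gamma_0$.

\begin{definition}[SCLM: programs]
The axioms are $C;\bot^\nu\vdash A$ and $C;A'\vdash A$, where $A'$ and $A$ differ at most in their tracks. In the rules, $k\in\{1,2\}$ and $E$ is the expression being decomposed.
\begin{gather*}
\frac{C;D\vdash A}{C\vdash A}\ (\text{decide})\qquad
\text{if $D\in C$, or $D=P^\nu$ with $P\in\Pi$ and $\nu\in W_C$}\\[1ex]
\frac{C;P_k^\nu\vdash A}{C;(P_1\wedge P_2)^\nu\vdash A}\ \lr\wedge\qquad
\frac{C|\nu\vdash Q^\nu\qquad C;P^\nu\vdash A}{C;(Q\imp P)^\nu\vdash A}\ \lr\imp\\[1ex]
\frac{C;P_k^\nu\vdash A\qquad (C|\nu)+P_{3-k}^\nu\vdash\gamma(\nu)}{C;(P_1\vee P_2)^\nu\vdash A}\ \lr\vee\\[1ex]
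\frac{C;P[t/x]^\nu\vdash A}{C;(\forall xP)^\nu\vdash A}\ \lr\forall\qquad
\frac{C;P[h_E/x]^\nu\vdash A}{C;(\exists xP)^\nu\vdash A}\ \lr\exists\qquad
\frac{C;P^{\nu'}\vdash A}{C;(\Box_iP)^\nu\vdash A}\ \lr\Box
\end{gather*}
Rule $\lr\forall$ requires $W_C\rhd t:\nu$, and $\lr\Box$ requires $W_C\rhd\nu R_i\nu'$.
\end{definition}

\begin{definition}[SCLM: goals]
With the same conventions, the goal rules are:
\begin{gather*}
\frac{C\vdash P_1^\mu\qquad C\vdash P_2^\mu}{C\vdash(P_1\wedge P_2)^\mu}\ \rr\wedge\qquad
\frac{C\vdash P_k^\mu}{C\vdash(P_1\vee P_2)^\mu}\ \rr\vee\\[1ex]
\frac{C\vdash P[h_E/x]^\mu}{C\vdash(\forall xP)^\mu}\ \rr\forall\qquad
\frac{C\vdash P[t/x]^\mu}{C\vdash(\exists xP)^\mu}\ \rr\exists\quad\text{if }W_C\rhd t:\mu\\[1ex]
\frac{C+P^\mu\vdash Q^\mu}{C\vdash(P\imp Q)^\mu}\ \rr\imp\qquad
\frac{C+w_E\vdash P^{w_E}}{C\vdash(\Box_iP)^\mu}\ \rr\Box\\[1ex]
\frac{C+P^\mu\vdash\gamma(\mu)}{C\vdash(P\imp Q)^\mu}\ (\text{suppose})\qquad
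\frac{C+w_E\vdash\gamma(w_E)}{C\vdash(\Box_iP)^\mu}\ (\text{suppose})
\end{gather*}
\end{definition}

All restarts follow one policy: after assuming something, return to the carrier of the module where it was assumed. If $w_E$ is a boundary, the second (suppose) rule is just $\rr\Box$. Inspection shows that, in a proof of the problem, the prefixes of the goal and of the selected statement belong to $W_C$, and all of $W_C$ is visible from the goal.

For example, to prove $\Box(p\imp q)\vee\Diamond p$, choose the disjunct $\Box\neg p\imp\bot$, suppose $\Box\neg p$, and return to the root goal. Now choose the other disjunct, create a world, and assume $p$ there. The goal $q$ is closed by selecting $\Box\neg p$. The assumption $p$ never leaves its module.

\begin{definition}[Canceled]
Cutting a proof at the right premise of every $\lr\vee$ inference divides it into \emph{blocks}. The root block counts as \emph{canceled}. Any other block begins with a new case $D$. It is canceled if a path within it leads from its first sequent to a (decide) that selects $D$, and $D$ belongs to every context on that path. A proof is canceled if all its blocks are.
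\end{definition}

A selected statement is always decomposed down to an axiom in the same block. So a canceled block uses its case in an axiom, as Stone requires.

\begin{thrm}\label{main}
Fix any regime and any set $K$ of non-empty words.
\begin{enumerate}
\item[(a)] Every problem provable in SCLM is valid.
\item[(b)] If every word in $K$ is sealed, every valid problem has a canceled SCLM proof.
\item[(c)] If some word in $K$ is not sealed, some valid propositional problem with $\Pi=\Gamma_0=\emptyset$ has no SCLM proof at all.
\end{enumerate}
\end{thrm}

Thus each regime has a unique finest complete choice of modules, given by the set of all sealed words. The theorem also strengthens Stone's within his own calculus.

\begin{cor}\label{sclp}
In Stone's setting, let $\Gamma\vdash\Delta$ be an unprefixed sequent provable in SCL. It has an SCLP proof with all blocks canceled in which a case at $\mu\ne\epsilon$ always restarts the goal recorded when $\mu$ was created, and a case at $\epsilon$ always restarts a member of $\Delta$.
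\end{cor}

Part (a) is proved in Appendix~\ref{sound-app}, and the corollary in Appendix~\ref{sclp-app}. Part (b) is the composition of Lemmas~\ref{support}, \ref{cancel} and~\ref{translate} below. Part (c) is proved in Section~\ref{necessity}.

\subsection{Layer structure}

We first replace the problem by a propositional program whose shape records the flow of information between modules.

\begin{definition}[Layered program]
Suppose we are given a rooted tree of modules, ordered by $\le$ with the root least. Each propositional variable belongs to a module, and each module $m$ has a distinguished \emph{exit} variable $g_m$. A \emph{layered program} is a set of rules of three kinds:
\[
v\leftarrow B\ \ \text{(Horn)},\qquad v\vee v'\leftarrow B\ \ \text{(split)},\qquad v\vee[u]\ \ \text{(supposition)}.
\]
The heads of a rule, namely $v$, $v'$ and $u$ as applicable, belong to one module $m$. The body $B$ is finite, and is empty for a supposition. Each member of $B$ either belongs to a module $\le m$ or is the exit of a child of $m$.
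\end{definition}

A set $M$ of variables is \emph{closed} under a rule if it contains a head whenever it includes the body. Write $\cP,\Gamma\models v$ if every set that includes $\Gamma$ and is closed under $\cP$ contains $v$.

The \emph{ground program} of the problem has the boundaries as its modules. It has variables $E^+$ and $E^-$ for each expression $E$, read as ``available as a statement'' and ``achieved as a goal''. It also has a variable $o_\nu$, read as ``$\nu$ has been created'', for each prefix $\nu$ that is not a boundary. Each variable belongs to the module of its prefix, and $g_m=\gamma(m)^-$. Let $o(W)$ be the set of $o_\nu$ for the non-boundaries $\nu\in W$.

For each compound expression $E$ at $\mu$, the rules are:
\[
\begin{array}{c|l|l}
\wedge&E_k^+\leftarrow E^+&E^-\leftarrow E_1^-,E_2^-\\
\vee&E_1^+\vee E_2^+\leftarrow E^+&E^-\leftarrow E_k^-\\
\imp&E_2^+\leftarrow E^+,E_1^-&E^-\leftarrow E_2^-\quad\text{and}\quad E^-\vee[E_1^+]\\
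\forall&E(t)^+\leftarrow E^+,o(W)&E^-\leftarrow E(h_E)^-\\
\exists&E(h_E)^+\leftarrow E^+&E^-\leftarrow E(t)^-,o(W)\\
\Box_i&E(\nu)^+\leftarrow E^+,o(W)&E^-\leftarrow E(w_E)^-\quad\text{and}\quad E^-\vee[o_{w_E}]
\end{array}
\]
In the quantifier rows, $W$ is any finite subtree visible from $\mu$ with $W\rhd t:\mu$. In the last row, $W$ is any finite subtree visible from $\nu$ with $W\rhd\mu R_i\nu$, and the supposition is present only if $w_E$ is not a boundary. There are four further kinds of rule:
\begin{itemize}
\item $(P^\epsilon)^+\leftarrow{}$, for $P\in\Gamma_0$;
\item $(P^\nu)^+\leftarrow o(W)$, for $P\in\Pi$ and $W$ the path to $\nu$;
\item $A^-\leftarrow A'^+$, for atomic $A,A'$ differing at most in their tracks;
\item $A^-\leftarrow(\bot^\nu)^+$, for atomic $A$ and $\nu$ visible from its prefix, with any track.
\end{itemize}
This program is layered. The only body variable that can lie in a module not visible from its head is $E(w_E)^-$, when $w_E$ is a boundary, and that variable is the exit of a child.

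A \emph{support} is a finite set $\cP$ of ground rules with $\cP\models g_\epsilon$.

\begin{lemma}[Support]\label{support}
If every word in $K$ is sealed, every valid problem has a support.
\end{lemma}
The proof builds a countermodel from a closed set that omits $g_\epsilon$. It is the only place in part (b) where sealing is used. See Appendix~\ref{support-app}.

\subsection{Block structure}

Layered programs have their own goal-directed derivations. A judgment $\Gamma\Rightarrow v$ has a finite set $\Gamma$ of variables, all in modules $\le m$, where $m$ is the module of $v$. Let $\Gamma|b$ consist of the members of $\Gamma$ whose modules are $\le$ that of $b$.

\begin{definition}[Derivation]
The judgment $\Gamma\Rightarrow v$ may be concluded in four ways:
\begin{enumerate}
\item as a \emph{hypothesis}, if $v\in\Gamma$;
\item by a rule $v\leftarrow B$, from $\Gamma|b\Rightarrow b$ for all $b\in B$;
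\item by a split with body $B$ and heads $v,v'$ in either order, from the same premises and the \emph{case premise} $\Gamma+v'\Rightarrow g_m$;
\item by a supposition $v\vee[u]$, from $\Gamma+u\Rightarrow g_m$.
\end{enumerate}
A derivation \emph{uses} $x$ if some branch that enters no case premise ends in the hypothesis $x$ and has $x$ on the left of every judgment. It is \emph{canceled} if the subderivation at each case premise uses its new variable $v'$.
\end{definition}

\begin{lemma}[Cancellation]\label{cancel}
If a finite layered program entails the exit $g$ of its root, then $\emptyset\Rightarrow g$ has a canceled derivation.
\end{lemma}
The induction proves more: any hypothesis that is needed can be used before a new case is opened. This stronger property survives when the derivation for a child module is inserted into that for its parent. See Appendix~\ref{cancel-app}.

\begin{lemma}[Translation]\label{translate}
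A canceled derivation of $\emptyset\Rightarrow g_\epsilon$ from ground rules yields a canceled SCLM proof of the problem, with at most one inference for each step of the derivation.
\end{lemma}
A chain of positive variables, read backward, is the decomposition of a selected statement. See Appendix~\ref{translate-app}.

\subsection{Modularity requires sealing}\label{necessity}

\begin{proof}[Proof of Theorem~\ref{main}(c)]
Choose a finite tree $T$, a node $v$ with type in $K$, and an edge $xR_iy$ of $\Cl(T)$ such that $y\notin T_v$ and the edge is not in $\Cl(T\setminus T_v)$. Take distinct atoms $p$, $q$ and $q_z$ for $z\in T$. Working from the leaves, let $G_z$ be the disjunction of
\begin{itemize}
\item $q_z$, and $\Box_jG_{z'}$ for each $j$-child $z'$ of $z$;
\item $\Box_ip\imp q$, if $z=x$;
\item $p$, if $z=y$.
\end{itemize}
Let $G_0$ be the formula at the root of $T$.

If $G_0$ were false at a world, we could choose successors to obtain an edge-preserving map $f$ from $T$ into the model, with each $G_z$ false at $f(z)$. Then $\Box_ip$ would be true at $f(x)$ and $p$ false at $f(y)$. This is impossible, since $f$ preserves $\Cl(T)$. So the problem is valid.

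In an attempted proof, the prefixes that can be created correspond to the nodes of $T$. The only statement that can enter a context is $(\Box_ip)^x$. Hence any axiom has goal $p^y$ and requires $W_C\rhd xR_iy$, which forces $v\in W_C$.

But $v$ is a boundary, so either rule that creates it moves the goal to $v$. From then on the goal remains in $T_v$: restarts from $T_v$ stay in $T_v$, and no statement has an antecedent to prove. Since $y\notin T_v$, no axiom is ever reached.
\end{proof}

This argument does not rely on deletion. The failure is caused by the restart policy itself.

\subsection{Proof size}

Call a variable of a support \emph{branching} if it is a head of a split, or is $E^-$ where $E$ is an implication or a box with $w_E$ not a boundary. Let SCLM$^+$ be SCLM with $C$ in place of $C|\nu$. It has the same restart goals, but a world that is entered again still has its earlier assumptions. It is sound by the same proof. It is not a subsystem of SCLP, which requires a fresh name at each entry.

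\begin{thrm}\label{size}\leavevmode
\begin{enumerate}
\item[(a)] In any regime, suppose a problem has a support with $N$ variables, and at most $k$ branching variables are visible from any one prefix. Then it has a canceled SCLM proof with at most $N(N+1)2^k$ distinct sequents.
\end{enumerate}
In Stone's setting, with $K$ containing all non-empty words, the following also hold.
\begin{enumerate}
\item[(b)] A problem that has an SCL proof with $n$ inferences has a canceled SCLM$^+$ proof with $2^{O(n^2)}$ inferences.
\item[(c)] For each $n\ge1$ there is a problem with an SCL proof of size $O(n)$ whose proofs in SCLM$^+$, SCLM and SCLP all have at least $2^{n^2}$ blocks.
\item[(d)] For each $n\ge1$ there is an S4 problem with an SCL proof of size $O(n)$ whose SCLM proofs all have at least $2^{2^{n-1}}$ blocks.
\end{enumerate}
\end{thrm}
The proof is in Appendix~\ref{size-app}.

\section{Assessment and conclusions}\label{assess}

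\subsection{Implementation}

An interpreter for SCLM needs only a stack of modules. A new case pops the stack to its own module and resumes the goal stored there. Theorem~\ref{size}(a) makes precise the idea, central to \cite{stone}, that separate ambiguities should not multiply. Only those along one chain of nested modules contribute to the exponent.

Deletion does have a price when proofs are written as trees. Part (d) shows that the same sequents may have to be proved very many times. An implementation should therefore either tabulate sequents or retain assumptions. With retention, parts (b) and (c) show that exact restarts and cancellation together meet a worst-case lower bound that already applies to unrestricted SCLP. I have not treated unification or computed answers; see \cite{tokuo} for those issues.

\subsection{Limits of the results}

Cancellation applies to disjunctive cases, as in \cite{stone}. It cannot be imposed on (suppose) as well. In any proof of $(p\wedge q)\vee(p\imp r)\vee(q\imp r)$, a second supposition must be made before the first can be used.

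The restriction to Horn conditions is inherent in rules that merely test for an edge. For an arbitrary class of frames, the natural test is that the edge holds in every edge-preserving image of $W_C$ in the class. This gives SCLM for the Horn theory of the class. By Theorem~\ref{main}, that calculus is complete exactly when $K$ is sealed and the class validates the same problems as its Horn theory. Logics such as S4.3 would need further rules or global axioms.

Finally, I have proved the bound $2^{O(n^2)}$ only in Stone's setting. I do not know whether it holds for SCLM$^+$ when (suppose) is essential.

\appendix

\section{Proof of Theorem~\ref{main}(a) and (b)}

\subsection{Soundness}\label{sound-app}

Suppose that $\Pi$ holds throughout a model, and that $\Gamma_0$ is true and $G_0$ false at some world. Following the inductive definition of expressions, we give each term a value, declare some prefixes \emph{actual}, and assign a world $f(\mu)$ to each actual prefix. An expression at an actual prefix $\mu$ is evaluated at $f(\mu)$.

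The prefix $\epsilon$ is actual and denotes the given world. If $\mu$ is actual and $E=(\Box_iP)^\mu$ is false, then $w_E$ is actual and denotes an $R_i$-successor of $f(\mu)$ where $P$ is false. No other prefixes are actual. If $E$ is a true existential or a false universal at an actual $\mu$, then $h_E$ denotes a member of the domain of $f(\mu)$ that shows this. Every other witness has the value of a fixed constant.

The carrier of every actual prefix is false. If $W$ consists of actual prefixes, then $f$ preserves $\Cl(W)$. Consequently, for actual $\mu$, the judgment $W\rhd t:\mu$ puts the value of $t$ in the domain of $f(\mu)$.

Call a sequent \emph{refuted} if the prefixes of its context are actual, its assumptions and selected statement are true, and its goal is false. The initial sequent is refuted, and no axiom is. Every inference with a refuted conclusion has a refuted premise. For $\lr\vee$, either the selected disjunct is true, or the other is true while $\gamma(\nu)$ is false. For (suppose), the falsity of the goal makes the new assumption true or the new prefix actual, and again the restart goal is false. The other rules follow from the truth conditions and the preceding paragraph. Hence there is no proof.\qed

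\subsection{Proof of Lemma~\ref{support}}\label{support-app}

Suppose there is no support. By propositional compactness, some set $M$ is closed under the whole ground program and omits $g_\epsilon$. Call $\epsilon$ \emph{live}, and call $w_E$ live if its parent is live and $E^-\notin M$. Let $L$ be the tree of live prefixes. We need three facts.

\smallskip\noindent
(1) \emph{We have $o(L)\subseteq M$, and $g_m\notin M$ for every live boundary $m$.}

These follow from the supposition and the Horn rule for box goals, respectively, together with $g_\epsilon\notin M$.

\smallskip\noindent
(2) \emph{If $\nu$ is live, then $(\bot^\nu)^+\notin M$, whatever the track.}

Otherwise put $m=\md\nu$. Then $A^-\in M$ for every atomic $A$ at a prefix $\ge m$. Induction on formulas, using the Horn rules for goals, gives $E^-\in M$ for every expression at such a prefix. For an existential, use a constant and $W=\{\epsilon\}$. In particular $g_m\in M$, contrary to (1).

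\smallskip\noindent
(3) \emph{If $\mu$ is live and $L\rhd\nu R_i\mu$ or $L\rhd t:\mu$, the same judgment holds for a finite subtree $W\subseteq L$ visible from $\mu$.}

Start with a finite subtree that supports the judgment. For an edge into $\mu$, successively delete the descendants of each boundary $v\not\le\mu$, together with $v$. Sealing preserves the edge at each step, and what remains is visible from $\mu$. For a chain of edges ending at $\mu$, apply this argument backward along the chain and use transitivity of visibility.

\smallskip
Now take $L$ as the set of worlds and $\Cl(L)$ as the relations. The domain of $\mu$ is $\{t\mid L\rhd t:\mu\}$, and terms denote themselves. This respects the regime. An atom other than $\bot$ is true at $\mu$ if its positive variable at $\mu$, with some track, is in $M$.

Let $E$ be an expression at a live $\mu$ whose formula has all its terms in the domain of $\mu$. We show by induction on the formula that
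\[
E^+\in M\ \text{implies that $E$ is true},\qquad E^-\notin M\ \text{implies that $E$ is false}.
\]
For atoms, use (2) and the matching rule $A^-\leftarrow A'^+$. Conjunction and disjunction follow directly from their rules. For an implication, $E^+\in M$ gives $E_1^-\notin M$ or $E_2^+\in M$, while $E^-\notin M$ gives both $E_2^-\notin M$ and $E_1^+\in M$.

For a positive existential or a negative universal, use $h_E$, which belongs to the domain of $\mu$. For a positive universal or a negative existential, let $t$ be in that domain. By (3) and (1), there is a ground rule for $t$ with $o(W)\subseteq M$, and this gives the required fact about $E(t)$. A positive box is treated in the same way, for each successor of $\mu$. Finally, if $E$ is a box and $E^-\notin M$, then $w_E$ is a live successor and $E(w_E)^-\notin M$.

The rules for $\Pi$ and $\Gamma_0$, with (1), now make $\Pi$ true everywhere and $\Gamma_0$ true at $\epsilon$. Since $g_\epsilon\notin M$, the goal is false at $\epsilon$. So the problem is not valid.\qed

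\subsection{Proof of Lemma~\ref{cancel}}\label{cancel-app}

Let $\cP$ be the program. Keep only the finitely many modules that it mentions, with their ancestors, and only the variables of $\cP$ and the exits of these modules. Let $\cP_m$ contain the rules with heads in modules $\ge m$. A set $X$ of variables in modules $<m$ is a \emph{basis} for $m$ if it is minimal with $\cP_m,X\models g_m$. We prove the following, working from the leaves of the module tree.
\begin{quote}
$(*)$ If $X$ is a basis for $m$, then $X\Rightarrow g_m$ has a canceled derivation from $\cP_m$. For each $x\in X$, it has one that uses $x$.
\end{quote}
At the root, with $X=\emptyset$, this is the lemma. Fix $m$ and assume $(*)$ for its children.

\subsubsection{Summarizing the children}

Let $\cF$ contain the rules of $\cP$ with heads in $m$, together with a \emph{summary} $g_c\leftarrow Y$ for each child $c$ and basis $Y$ for $c$. For $X$ in modules $<m$, we claim that
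\begin{equation}\label{flat}
\cP_m,X\models g_m\quad\text{if and only if}\quad\cF,X\models g_m.
\end{equation}
Each summary is a consequence of $\cP_m$, which gives the direction from right to left.

Conversely, let $M\supseteq X$ be closed under $\cF$ and omit $g_m$. Let $M_0$ be its part in modules $\le m$. For each child $c$, choose a set $M_c$ of variables in modules $\ge c$ as follows. If $g_c\in M$, take all of them. Otherwise $M_0$ includes no basis for $c$. So some set including $M_0$ is closed under $\cP_c$ and omits $g_c$; take its part in modules $\ge c$.

In both cases $M_0\cup M_c$ is closed under $\cP_c$. By layering, the union of $M_0$ and all the $M_c$ is closed under every $\cP_c$. It is also closed under the rules with heads in $m$, because it contains a child's exit only if $M$ does. It includes $X$ and omits $g_m$. This proves~\eqref{flat}.

\subsubsection{Expanding a summary}

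Let $\Gamma$ lie in modules $\le m$, let $g_c\leftarrow Y$ be a summary, and suppose we have canceled derivations of $\Gamma|y\Rightarrow y$ for all $y\in Y$. Take a canceled derivation of $Y\Rightarrow g_c$ from $\cP_c$, using $(*)$.

Each judgment in it whose right side lies in a module $\ge c$ has left side $Y\cup Z$, with $Z$ in modules $\ge c$. Every other judgment is a hypothesis $Y|y\Rightarrow y$, since $\cP_c$ has no rule to conclude it. Replace $Y$ by $\Gamma$ throughout, and attach the given derivations at these hypotheses. The result is a canceled derivation of $\Gamma\Rightarrow g_c$.

Moreover, suppose the given derivation for a particular $y$ uses $x$. By $(*)$ we can start from a derivation that uses $y$, and then the result uses $x$.

\subsubsection{Reasoning within the module}

By~\eqref{flat} and the minimality of a basis, it remains to prove the following for every $\cQ\subseteq\cF$ and every $\Gamma$ in modules $\le m$.
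\begin{quote}
If $\cQ,\Gamma\models g_m$, then $\Gamma\Rightarrow g_m$ has a canceled derivation from $\cP_m$. If also $\cQ,\Gamma\setminus\{x\}\not\models g_m$, it has one that uses $x$.
\end{quote}
We use induction on $|\cQ|$. We may assume that $\cQ$ is minimal with $\cQ,\Gamma\models g_m$, since removing rules preserves the condition on $x$. For a split or supposition $r\in\cQ$ and either head $u$ of $r$, we then have
\[
\cQ\setminus\{r\},\Gamma+u\models g_m\qquad\text{and}\qquad\cQ\setminus\{r\},\Gamma\not\models g_m.
\]
The induction hypothesis supplies a canceled derivation of $\Gamma+u\Rightarrow g_m$ that uses $u$. So every case premise and supposition premise that we may need is available.

If $x$ is specified, choose a set $M\supseteq\Gamma\setminus\{x\}$ that is closed under $\cQ$ and omits $g_m$. Otherwise let $M$ contain all variables. Turn $\cQ$ into a Horn program by selecting one head of each rule. For a split, select a head in $M$ if there is one. For a supposition $v\vee[u]$, select $v$.

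This Horn program implies $\cQ$, so there is a finite Horn proof tree for $g_m$ from $\Gamma$. Attach the premises just obtained at its splits and suppositions, and expand its summaries. This gives a canceled derivation of $\Gamma\Rightarrow g_m$.

To make the derivation use $x$, start at the root of the Horn tree, which is outside $M$. Move to a child outside $M$ for as long as one exists. There are two ways to stop.
\begin{enumerate}
\item We reach a hypothesis outside $M$. It must be $x$.
\item We reach a rule whose body lies in $M$ but whose selected head does not. By closure and our choice of heads, it is a supposition $r=v\vee[u]$ with $u\in M$. Then $M$ shows that $\cQ\setminus\{r\},(\Gamma+u)\setminus\{x\}\not\models g_m$. By the induction hypothesis, we can choose the derivation of its premise $\Gamma+u\Rightarrow g_m$ to use $x$.
\end{enumerate}
The path we followed enters no case premise. Its rule applications all have left side $\Gamma$, since their heads lie in $m$ or are exits of children. Expand each summary on the path so as to preserve the use of $x$, as above. The whole derivation then uses $x$.\qed

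\subsection{Proof of Lemma~\ref{translate}}\label{translate-app}

The left sides in the given derivation contain only variables $E^+$ and $o_\nu$. Say that $C$ \emph{matches} $\Gamma$ at $\mu$ if
\begin{itemize}
\item $C_0\subseteq C$, $\mu\in W_C$ and $C|\mu=C$;
\item $E\in C$ whenever $E^+\in\Gamma$, and $\nu\in W_C$ whenever $o_\nu\in\Gamma$.
\end{itemize}
A variable $o_\nu$ can be concluded only as a hypothesis. So if a rule with $o(W)$ in its body is applied under $\Gamma$, then $o(W)\subseteq\Gamma$. If also $W$ is visible from $\mu$ and $C$ matches $\Gamma$ at $\mu$, then $W\subseteq W_C$, because the boundaries in $W$ are all $\le\mu$. This observation supplies every side condition below.

We prove two claims together by induction on subderivations.
\begin{enumerate}
\item[(i)] If the conclusion is $\Gamma\Rightarrow G^-$, with $G$ at $\mu$, and $C$ matches $\Gamma$ at $\mu$, then $C\vdash G$ has a proof.
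\item[(ii)] Suppose the conclusion is $\Gamma\Rightarrow D^+$, with $D$ at $\nu$. Let $A$ be atomic at a prefix $\mu$ from which $\nu$ is visible, and let $C$ match $\Gamma$ at $\mu$. Then $\nu\in W_C$, and $C\vdash A$ has a partial proof whose only open leaf is $C;D\vdash A$, in its root block.
\end{enumerate}

For (ii), a hypothesis or a rule for $\Gamma_0$ or $\Pi$ becomes (decide). In every other case, the body contains $E^+$, where $D$ is a component of $E$ and the prefix of $E$ is visible from $\nu$. Apply (ii) to $E$, and extend the open leaf by the program rule that passes from $E$ to $D$. If $E$ is a box, then $\nu\in W\subseteq W_C$; otherwise the prefix is unchanged.

Two program rules have an additional premise. For an implication, $C|\nu$ matches $\Gamma$ at $\nu$, so (i) proves the antecedent. For a split with other head $D'^+$, the context $(C|\nu)+D'$ matches $\Gamma+D'^+$ at $\md\nu$, so (i) proves the right premise of $\lr\vee$.

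For (i) with $G$ atomic, apply (ii) to the body of the last rule and close the open leaf by an axiom. For compound $G$, a Horn rule becomes the goal rule for the same connective, and a supposition becomes (suppose). In each case the new context matches the left side of the premise, so (i) applies again.

Case premises correspond exactly to right premises of $\lr\vee$. A branch that uses $D^+$ therefore gives a path, within one block, to a (decide) on $D$. Every context on that path matches a left side containing $D^+$, so it contains $D$. Thus cancellation is preserved. Each step contributes at most one inference, counting axioms as inferences. Finally, take (i) with $\Gamma=\emptyset$ and $C=C_0$.\qed

\section{Proof of Corollary~\ref{sclp}}\label{sclp-app}

SCL is sound \cite{stone}, so $(\emptyset,\Gamma,\bigvee\Delta)$ is valid. By Proposition~\ref{criterion} we may let $K$ contain all non-empty words. Take a canceled SCLM proof.

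First remove (suppose). On a box it coincides with $\rr\Box$. In Stone's fragment an implication is a goal only as a carrier, so (suppose) on it returns to the same goal. A run of these steps ends in $\rr\imp$ and can be replaced by that one inference.

Now $\rr\Box$ followed by $\rr\imp$ is Stone's rule for strict implication. A restart on $P\imp Q$ followed by $\rr\imp$ is his restart on $Q$, since $P$ is already in the context. A restart on $\bigvee\Delta$, followed by the choice of a disjunct, is his restart on a member of $\Delta$. The remaining inferences have direct counterparts in SCLP.

It remains to meet his freshness condition at $\rr\Box$. Replace by a constant every witness that no $\lr\exists$ or $\rr\forall$ inference introduces, and make the corresponding replacement inside all terms and prefixes. This preserves the inferences. In these regimes every edge runs from a prefix to itself or a descendant. By induction on expressions, each expression in the resulting proof therefore mentions, at any depth, only prefixes $\le$ its own.

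Hence a sequent mentions a prefix only while that prefix is in its context. Also, $W_C$ is the path to the goal, so the prefix created by $\rr\Box$ is absent from the conclusion. Give this prefix an index private to that inference, throughout the connected part of the proof in which it stays in the context. Finally, restore the deleted assumptions and record the restart goals on the right. This is a weakening, and it preserves freshness and cancellation.\qed

\section{Proof of Theorem~\ref{size}}\label{size-app}

\subsection{Distinct sequents}

Apply Lemmas~\ref{cancel} and~\ref{translate} to the support. In the resulting proof there are at most $N$ choices of goal, and at most $N+1$ choices of selected statement, including none. Given the goal, the context consists of $C_0$, the boundaries on the path to the goal, and some cases, antecedents and non-boundary prefixes. Each of these last items is determined by a branching variable visible from the goal. There are thus at most $2^k$ contexts for that goal. This proves (a).

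\subsection{The upper bound}

For each inference of the SCL proof, take the corresponding ground rules, of which there are at most two. Add the facts for the members of $\Gamma_0$ that the proof uses. There are no variables $o_\nu$, so these rules have $N=O(n)$ variables.

They form a support. Otherwise take a closed set $M$ omitting $g_\epsilon$, and ignore the unused members of $\Gamma_0$. We can climb the SCL proof while keeping $E^+\in M$ for every left expression and $E^-\notin M$ for every right expression. This is impossible at an axiom.

Every supposition in this support is $E^-\vee[E_1^+]$ for an implication $E$ that is a carrier. Replace it by the stronger fact $E_1^+\leftarrow{}$. Call the result $\cP$. It has only Horn rules and at most $N$ splits.

Define \emph{persistent} derivations by using $\Gamma$ in place of $\Gamma|b$ and dropping the restriction on the modules of $\Gamma$. We claim the following.
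\begin{quote}
Let $\cQ\subseteq\cP$ have $s$ splits, and suppose $\cQ,\Gamma\models g_\epsilon$. Then $\Gamma\Rightarrow g_\epsilon$ has a canceled persistent derivation of height at most $(s+1)N$. If $\cQ,\Gamma\setminus\{x\}\not\models g_\epsilon$ and $x$ is in module $m$, then $\Gamma\Rightarrow g_m$ has such a derivation that uses $x$.
\end{quote}
Use induction on $s$, and make $\cQ$ minimal. For a split $r\in\cQ$ with a head $u$, the rules $\cQ\setminus\{r\}$ entail $g_\epsilon$ from $\Gamma+u$ but not from $\Gamma$. The induction hypothesis therefore supplies every case premise, with its cancellation, at height at most $sN$.

If $x$ is specified, choose a closed set $M\supseteq\Gamma\setminus\{x\}$ omitting $g_\epsilon$. Select a head of each split, in $M$ when possible; without $x$, select arbitrarily. Take a Horn proof tree for $g_\epsilon$ that repeats no variable on a branch. Its height is at most $N$. Attaching the case premises proves the first assertion.

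For the second, $M$ is closed under the selected Horn rules, so $x$ occurs as a leaf. By layering, the path from that leaf to the root can leave the modules $\ge m$ only by a step from $g_m$. So $g_m$ lies on the path, also when $m=\epsilon$. Keep the part of the tree rooted there and attach the case premises. This proves the claim.

Each step has at most two premises, so we obtain a derivation of $\emptyset\Rightarrow g_\epsilon$ of size at most $2^{N(N+1)}$. The proof of Lemma~\ref{translate} applies to SCLM$^+$ after dropping the condition $C|\mu=C$ and writing $C$ for $C|\nu$.

There is one new case in (ii): a fact $E_1^+$, where $E$ is the carrier of a boundary $m$. Visibility gives $m\le\mu$, so $m\in W_C$. The inference that created $m$ was immediately followed by $\rr\imp$, which added $E_1$ to the context. Nothing is deleted, so (decide) applies. This proves (b).

\subsection{The lower bounds}

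Let $F=\bigwedge_{j=1}^n(a_j\vee b_j)$.

For (c), take the goal $p_n$ and the program
\[
a_j\vee b_j\quad(1\le j\le n),\qquad F\imp p_0,\qquad(p_l\wedge p_l)\imp p_{l+1}\quad(0\le l<n).
\]
SCL proves $F$ in $O(n)$ inferences by treating its conjuncts separately. It then obtains $p_0,\dots,p_n$ on the left, with a constant number of inferences each.

In each of the three goal-directed calculi, every block starts with $p_n$ and so proves $F$ at least $2^n$ times. If fewer than $n$ cases have been assumed, some conjunct has neither $a_j$ nor $b_j$ in the context. Each proof of $F$ then contains a $\lr\vee$ inference. So every block at nesting depth less than $n$ has at least $2^n$ child blocks, and there are at least $2^{n^2}$ blocks in all.

For (d), use one S4 modality, the empty program, and the goal $F_1$, where
\[
F_{n+1}=F,\qquad F_j=\Box\bigl((\Box a_j\vee\Box b_j)\imp F_{j+1}\bigr).
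\]
SCL creates the $n$ worlds and then proves each conjunct of $F$ with a constant number of inferences.

In SCLM, say that a case has \emph{level} $j$ if it is assumed at the $j$th world. Every block reaches the goal $F$ with just the cases that it started with. If it has no case of level $j$, it must open one. The new block then has no case of level greater than $j$, because those are deleted.

For a block $\mathcal B$, let $\mathcal B[j]$ consist of $\mathcal B$ and the blocks reached from it by opening only cases of level at least $j$. Put $t_{n+1}=1$ and $t_j=t_{j+1}(1+t_{j+1})$. We claim that $|\mathcal B[j]|\ge t_j$ whenever $\mathcal B$ starts with no case of level at least $j$.

Use downward induction on $j$. The set $\mathcal B[j+1]$ has at least $t_{j+1}$ blocks, none with a case of level $j$. Each of them therefore has a child $\mathcal B'$ opened at level $j$, and $|\mathcal B'[j+1]|\ge t_{j+1}$. Choosing one such child for each, the sets $\mathcal B'[j+1]$ are disjoint from one another and from $\mathcal B[j+1]$. This proves the claim. Since $t_n=2$ and $t_j\ge t_{j+1}^2$, the proof has at least $t_1\ge2^{2^{n-1}}$ blocks.\qed

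\end{document}
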